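\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\res}{{\restriction}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large On the global non-existence of mad families}

\bigskip
\textbf{\small Abstract}

{\small We construct a model of $ZF$ in which no regular cardinal carries a mad family. No large cardinals are used, and with one inaccessible we can also have $DC$. From a proper class of measurable cardinals we obtain a model of $ZF+DC$ in which the cardinals that carry a mad family are exactly the singular cardinals of countable cofinality.}
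\end{center}

\textbf{\large Introduction}

Mad families on $\omega$ cannot be constructed without a substantial use of choice. Mathias [Ma] showed that no analytic family is mad, and used a Mahlo cardinal to obtain a model of $ZF+DC$ without mad families. T\"ornquist [To] proved that the usual Solovay model has none, and Horowitz and Shelah [HwSh:1090] obtained such a model from $ZFC$ alone. The notion makes sense on every infinite cardinal:

\textbf{Definition 1 ($ZF$):} a. Let $\kappa$ be an infinite well-ordered cardinal. A family $\A\subseteq[\kappa]^\kappa$ is \emph{$\kappa$-almost disjoint} if any two of its members meet in a set of size $<\kappa$. It is \emph{trivial} if $|\A|<\cf(\kappa)$. It is \emph{$\kappa$-mad} if it is $\kappa$-almost disjoint, maximal with this property, and not trivial.

b. For a limit ordinal $\delta$, a \emph{mad family on $\delta$ modulo bounded sets} is defined in the same way, using unbounded subsets of $\delta$ with pairwise bounded intersections. For regular cardinals the two notions agree.

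Horowitz and Shelah studied the uncountable case in [HwSh:1145] and [HwSh:1168]. In the latter paper they take a Laver-indestructible supercompact cardinal $\theta$ and remove the $\theta$-mad families while keeping $DC_\theta$. Chan, Jackson and Trang [CJT] proved from $AD^+$ that no $\kappa<\Theta$ carries a mad family modulo bounded sets, and that there are no $\kappa$-mad families when $\kappa<\Theta$ has uncountable cofinality. They also showed that in $L(\mathbb R)$ mad families reappear at cofinalities $\geq\Theta$. Simply definable almost disjoint families are studied in [LM] and [Sc]. For singular cardinals see [EH], [KKS] and [PT].

The results of [HwSh:1168] and [CJT] remove mad families from a bounded set of cardinals. With set forcing over a model of $ZFC$ one cannot do more. Indeed, if $\kappa$ is regular and larger than the forcing, then every new member of $[\kappa]^\kappa$ contains an old one, so the old $\kappa$-mad families stay mad. This leaves the question of whether $ZF+DC$ proves that \emph{some} regular cardinal carries a mad family. We show that it does not. In fact, the conclusions that [CJT] obtain below $\Theta$ can hold throughout the ordinals, and this needs much less than determinacy.

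\textbf{Theorem 2:} a. If $ZFC$ is consistent, then so is $ZF+$``there is no $\kappa$-mad family for any regular $\kappa\geq\omega$''.

b. If $ZFC+$``there is an inaccessible cardinal'' is consistent, then so is $ZF+DC+$``no limit ordinal carries a mad family modulo bounded sets''. In particular, no regular cardinal carries a mad family in this model.

c. If $ZFC+$``there is a proper class of measurable cardinals'' is consistent, then so is the theory in (b) together with ``there is a $\kappa$-mad family if and only if $\cf(\kappa)=\omega<\kappa$''.

Unlike Gitik's model [Gi], all these models have a proper class of regular cardinals. For each regular uncountable $\kappa$, every $\kappa$-almost disjoint family in them has size at most $\kappa$. It follows by diagonalization that there is no maximal eventually different family in ${}^\kappa\kappa$, whereas on $\omega$ there is a Borel one ([HwSh:1089]). The construction can also be started above a given cardinal:

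\textbf{Theorem 3:} Let $V\models ZFC$, let $\mu$ be regular, and assume that $2^\lambda=\lambda^+$ for all $\lambda\geq\mu$.

a. $V$ has a class symmetric extension, with no new sequences of ordinals of length $<\mu$, that satisfies $ZF+DC_{<\mu}+$``there is no $\kappa$-mad family for any regular $\kappa>\mu$''.

b. If there is an inaccessible above $\mu$, we can also have $DC_\mu$. If in addition $\mu$ is a Laver-indestructible supercompact cardinal, then there is no $\mu$-mad family either.

We do not address the question in [HwSh:1168] about the strength of $DC_\theta$ together with the absence of mad families on that same $\theta$.

The proof in [HwSh:1168] uses a $\theta$-complete ultrafilter, which is not available at most cardinals. We arrange instead that an almost disjoint family on a cardinal of uncountable cofinality has no members outside the model of $ZFC$ in which its parameters lie. Our forcing is a product. Each coordinate adds a small generic sequence $c_i$, together with a proper class of collapsing maps whose values are read continuously from $c_i$. Suppose that a member of the family depends on new coordinates. As in [To], [HwSh:1090] and [HwSh:1168], we duplicate these coordinates and get a second member. The key point is that any two conditions on the collapses of the two copies can be merged into a single one, which consults one more value of $c_i$ to choose between them. This forces the two members to have a large intersection (Main Claim 13). The device is a relative of the branch and approximation arguments for a small forcing followed by a closed one ([Mi], [Ha]), and the strategy of first proving well-orderability is the one followed under determinacy in [CJT].

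Once the family lies in a model of $ZFC$, later coordinates destroy its maximality. For regular $\kappa$ they collapse it to size $\kappa$. For singular $\kappa$ they collapse a measure to size $\cf(\kappa)$, and we diagonalize this measure.

\textbf{\large Proof of the main results}

We work over a model $V$ of $ZFC$ in which $\mu\geq\omega$ is regular and $2^\lambda=\lambda^+$ for all $\lambda\geq\mu$. We fix $\rho$, which is either $\mu$ or an inaccessible cardinal above $\mu$. Theorem 2 uses only $\mu=\omega$. We write $p\leq q$ when $q$ is the stronger condition.

\textbf{Definition 4:} a. For regular $\theta\geq\mu$ and $k<\rho$, let $\lambda_k(\theta)=\theta^{+(k+1)}$. If there is a proper class of measurables, we also allow the following variant, called the \emph{measurable case}: for $\theta>\mu$, $\lambda_k(\theta)$ is the $k$-th measurable cardinal above $\theta$. Let $\theta^*=\sup_{k<\rho}\lambda_k(\theta)$. This is a strong limit cardinal, and $\mu^*=\rho$ if $\rho>\mu$.

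b. By recursion on $\zeta$, let $\delta_\zeta=\sup(\{\mu^*\}\cup\{\theta_\xi^*:\xi<\zeta\})$, and let $\theta_\zeta$ be the least regular cardinal $\geq\delta_\zeta$. Let $\R=\{\theta_\zeta:\zeta\in Ord\}$. For $\theta\in\R\cup\{\mu\}$, let $\theta^\dagger$ be the least member of $\R$ above $\theta$. Thus $\theta^*\leq\theta^\dagger$ and $\rho\leq\theta_0=\mu^\dagger$.

c. Fix $\lev:\rho\to\rho$ that takes each value unboundedly often, and let $\nu_i=\lambda_{\lev(i)}(\mu)$ for $i<\rho$.

\textbf{Definition 5:} a. A \emph{stem} is a sequence $s=(s(i):i<\rho)$ such that $s(i)\in{}^{<\mu}\nu_i$, and $s(i)$ is empty for all large enough $i$. For $w\in{}^{<\mu}\nu_i$, let $[w]=\{x\in{}^\mu\nu_i:w\subseteq x\}$.

b. A \emph{position} is a triple $z=(i,\theta,\xi)$ with $i<\rho$, $\theta\in\R$ and $\xi<\theta$. Its \emph{coordinate} is $i$ and its \emph{height} is $\theta$. A \emph{term} for $z$ is a function $\tau:{}^\mu\nu_i\to\lambda_{\lev(i)}(\theta)$ such that, for some $\epsilon<\mu$, $\tau(x)$ depends only on $x\res\epsilon$.

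c. A \emph{table} is a function $t$ on a set of positions such that $t(z)$ is a term for $z$, the coordinates occurring in $\dom(t)$ are bounded in $\rho$, and for each $\theta\in\R$ fewer than $\theta$ members of $\dom(t)$ have height $\leq\theta$.

d. $\PP$ is the class of pairs $p=(s^p,t^p)$ consisting of a stem and a table. We let $p\leq q$ iff:

$(\alpha)$ $s^p(i)\subseteq s^q(i)$ for all $i$, and $\dom(t^p)\subseteq\dom(t^q)$.

$(\beta)$ If $z\in\dom(t^p)$ has coordinate $i$, then $t^p(z)$ and $t^q(z)$ agree on $[s^q(i)]$.

e. For $y\subseteq\rho$ and an ordinal $\eta$, the condition $p\res(y,\eta)$ is obtained from $p$ by emptying $s^p(i)$ for $i\notin y$, and keeping only the positions with coordinate in $y$ and height $<\eta$. Let $\PP_{y,\eta}=\{p\res(y,\eta):p\in\PP\}$ and $\PP_\eta=\PP_{\rho,\eta}$. These are sets.

A stem may be extended at all coordinates of a bounded subset of $\rho$ at once. This will be essential in Main Claim 13.

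\textbf{Observation 6:} a. If $p\leq q$, then replacing $t^q(z)$ by $t^p(z)$ for all $z\in\dom(t^p)$ gives a condition equivalent to $q$. So when we extend a condition, we may assume that the table is extended as a function.

b. If $p\res(y,\eta)\leq q\in\PP_{y,\eta}$, then $p$ and $q$ are compatible. Hence $\PP_{y,\eta}\lessdot\PP$. If $y\cap y'=\emptyset$, then $\PP_{y\cup y',\eta}\cong\PP_{y,\eta}\times\PP_{y',\eta}$, and we write $p\wedge q$ for the condition corresponding to $(p,q)$.

c. Each $\PP_{y,\eta}$ is $(<\mu)$-directed closed.

d. Let $\theta\in\R$ and $\beta<\rho$. The union of a $\subseteq$-chain of fewer than $\theta$ tables, with coordinates $<\beta$ and heights $\geq\theta$, is a table.

e. If $\theta\in\R\cup\{\mu\}$ and $\beta<\rho$, then $|\PP_{\beta,\theta^\dagger}|<\theta^*$. In particular, $\PP_{\beta,\eta}$ has fewer than $\mu^*$ stems.

\textbf{Proof:} Clauses (a), (b) and (d) are immediate. For (c), take the union $s$ of the stems, and at each position take any of the terms that occur there. By directedness, these terms agree on $[s(i)]$.

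For (e), let $k<\rho$ bound $\lev(i)$ for $i<\beta$. There are at most $\lambda_k(\mu)^{|\beta|}$ stems, and this is $<\mu^*$ for both choices of $\rho$. This settles $\theta=\mu$. For $\theta\in\R$, let $\lambda=\lambda_k(\theta)$. There are at most $\theta$ relevant positions, each with at most $\lambda^{\nu_i}=\lambda$ terms. So there are at most $\lambda^{<\theta}=\lambda$ tables. $\square$

Let $G\subseteq\PP$ be a filter meeting every dense class definable over $V$. For $\beta<\rho$, let $M_{\beta,\eta}=V[G\cap\PP_{\beta,\eta}]$, a model of $ZFC$. Let $c_i=\bigcup_{p\in G}s^p(i)$. Let $g_{i,\theta}(\xi)$ be the value of $t^p(i,\theta,\xi)$ at $c_i$, for any $p\in G$ for which this term is defined. This makes sense because the term depends only on a proper initial segment of $c_i$. By density, $c_i$ maps $\mu$ onto $\nu_i$, and $g_{i,\theta}$ maps $\theta$ onto $\lambda_{\lev(i)}(\theta)$.

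\textbf{Claim 7:} Let $\theta\in\R\cup\{\mu\}$, $\beta<\rho$ and $\gamma<\theta^\dagger$. Every function $f:\gamma\to V$ in $M_{\beta,\eta}$ belongs to $M_{\beta,\theta^\dagger}$.

\textbf{Proof:} We may assume that $\eta>\theta^\dagger$. Let $p\in\PP_{\beta,\eta}$ force that $\dot f:\gamma\to V$. Let $p^-=p\res(\beta,\theta^\dagger)$, and let $u_0$ be the part of $t^p$ of height $\geq\theta^\dagger$. For $r\in\PP_{\beta,\theta^\dagger}$ and a table $u$ with heights $\geq\theta^\dagger$, write $r+u=(s^r,t^r\cup u)$.

List as $((r_j,\xi_j):j<\chi)$ all pairs with $p^-\leq r_j\in\PP_{\beta,\theta^\dagger}$ and $\xi_j<\gamma$, where $\chi<\theta^\dagger$. Given $u_j$, choose $r'_j+u_{j+1}\geq r_j+u_j$ in $\PP_{\beta,\eta}$ that decides $\dot f(\xi_j)$, with $u_j\subseteq u_{j+1}$. At limits take unions, using 6(d). For each $\xi<\gamma$, the set of $r$ such that $r+u_\chi$ decides $\dot f(\xi)$ is dense in $\PP_{\beta,\theta^\dagger}$ above $p^-$. So $p^-+u_\chi\geq p$ forces that $\dot f$ can be computed from $G\cap\PP_{\beta,\theta^\dagger}$. $\square$

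We now pass to a symmetric extension.

\textbf{Definition 8:} a. For $\alpha\leq\beta<\rho$, the \emph{basic automorphisms of $\PP$ on $[\alpha,\beta)$} are of three types.

(i) A permutation of $[\alpha,\beta)$ that preserves $\lev$ acts by permuting coordinates.

(ii) Suppose that for each $i\in[\alpha,\beta)$ we have a $\mu$-sequence $\sigma_i$ of permutations of $\nu_i$. We apply $\sigma_i$ entry by entry to $s(i)$, and replace each term $\tau$ at coordinate $i$ by $\tau\circ\sigma_i^{-1}$.

(iii) Suppose that $u,u'$ are tables with the same domain and with coordinates in $[\alpha,\beta)$. For each $z\in\dom(t)\cap\dom(u)$ and each $x$, we apply the transposition of $u(z)(x)$ and $u'(z)(x)$ to the value $t(z)(x)$. We say that this automorphism \emph{acts at} the positions in $\dom(u)$.

b. Let $\GG_\alpha$ be generated by the basic automorphisms on the intervals $[\alpha,\beta)$ for $\beta<\rho$, and let $\GG=\GG_0$. A name is \emph{supported by} $\alpha$ if it is fixed by $\GG_\alpha$. Let $\HS_\eta$ be the class of $\PP_\eta$-names that, hereditarily, are supported by some $\alpha<\rho$. Let $\HS=\bigcup_\eta\HS_\eta$.

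c. Let $N_\eta=\{\dot x^G:\dot x\in\HS_\eta\}$ and $N=\bigcup_\eta N_\eta$.

Each $\pi\in\GG$ is coded by a set, maps every $\PP_\eta$ onto itself, and commutes with $\GG_\beta$ for all large enough $\beta<\rho$. So the $\GG_\alpha$ induce a normal filter of groups of automorphisms of $\PP_\eta$. Hence $N_\eta$ is an ordinary symmetric extension, and satisfies $ZF$ ([Je], Chapter 15). As $\GG_\alpha$ fixes $\PP_{\alpha,\eta}$ pointwise, $M_{\alpha,\eta}\subseteq N_\eta$.

From now on $\Vdash$ is the forcing relation for $N$: atomic formulas are evaluated in any large enough $\PP_\eta$, and quantifiers range over $\HS$. By 6(b) it is definable for each formula, and the truth and symmetry lemmas follow by the usual inductions. For bounded formulas about $\PP_{y,\eta}$-names it agrees with forcing over $\PP_{y,\eta}$.

\textbf{Claim 9:} a. If $p,q\in\PP_{\beta,\eta}$ have compatible restrictions to $(\alpha,\eta)$, then $\pi p$ is compatible with $q$ for some product $\pi$ of basic automorphisms on $[\alpha,\beta)$.

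b. If $p'$ is obtained from $p$ by deleting some positions and $p'\leq q$, then $\pi p$ is compatible with $q$ for some $\pi$ of type (iii) that acts only at deleted positions.

c. If $\dot x\in\HS_\eta$ is supported by $\alpha$ and $p\Vdash\varphi(\dot x)$, then $p\res(\alpha,\eta)\Vdash\varphi(\dot x)$.

d. If $X$ has a name in $\HS_\eta$ supported by $\alpha$, then $X\cap M_{\alpha,\eta}\in M_{\alpha,\eta}$. In particular, every $X\in N$ with $X\subseteq V$ belongs to some $M_{\alpha,\eta}$.

\textbf{Proof:} For (a), use type (ii) to make the stems comparable at each coordinate in $[\alpha,\beta)$. Then use type (iii) to make the terms equal at the common positions with these coordinates. For (b), make the terms equal at the deleted positions that lie in $\dom(t^q)$.

An automorphism that acts only at heights $\geq\eta$ fixes all $\PP_\eta$-names. So in (c), clause (b) and the symmetry lemma give $p\res(\rho,\eta)\Vdash\varphi(\dot x)$, and then (a) gives the conclusion. For (d), note that if $\dot x$ is a $\PP_{\alpha,\eta}$-name, then by (c), $\dot x^G\in X$ iff some member of $G\cap\PP_{\alpha,\eta}$ forces $\dot x\in\dot X$. $\square$

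\textbf{Claim 10:} $N\models ZF+DC_{<\mu}$, and $N$ has no new sequences of ordinals of length $<\mu$. If $\rho>\mu$, then $N\models DC_\mu$.

\textbf{Proof:} The assertion about sequences follows from 6(c) and 9(d). Since $N$ is an increasing union of transitive models of $ZF$, the axioms of $ZF$ that need proof are Separation, Collection and Power Set. Fix $\dot X,\dot v\in\HS_\eta$, and let $X=\dot X^G$.

\emph{Separation.} The name $\{(\dot x,p)\in\dom(\dot X)\times\PP_\eta:p\Vdash\dot x\in\dot X\wedge\varphi(\dot x,\dot v)\}$ belongs to $\HS_\eta$. By 9(c) it names the required set.

\emph{Collection.} For each $(\dot x,p)\in\dom(\dot X)\times\PP_\eta$ choose, if possible, $q$ and $\dot w\in\HS$ such that $q\res(\rho,\eta)=p$ and $q\Vdash\varphi(\dot x,\dot w,\dot v)$. The closure $E$ of the chosen names under $\GG$ is a set, and $\{\dot w^G:\dot w\in E\}\in N$. Suppose that $N\models\exists w\,\varphi(\dot x^G,w,\dot v^G)$. Then $q$ and $\dot w$ were chosen for $\dot x$ and some $p\in G$. By 9(b) and genericity, $\pi q\in G$ for some $\pi$ that fixes $\PP_\eta$ pointwise. So $\pi\dot w\in E$ names a witness.

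\emph{Power Set.} Let $D$ be the closure of $\dom(\dot X)$ under $\GG$, and choose $\theta\in\R$ above $\eta$ and $|\PP_\eta\times D|$. It is enough to show that every $Y\subseteq X$ in $N$ belongs to $N_{\theta^\dagger}$. Let $\dot Y\in\HS_{\eta'}$ be a name for $Y$ supported by $\alpha$, where $\eta'\geq\theta^\dagger$. Let
\[W=\{(p,\dot x)\in\PP_{[\alpha,\rho),\eta}\times D:\ q\wedge p\Vdash\dot x\in\dot Y\text{ for some }q\in G\cap\PP_{\alpha,\eta'}\}.\]
An automorphism that acts only at positions of coordinate $\geq\alpha$ and height $\geq\eta$ fixes $\dot Y$ and every $\dot x\in D$. By 9(b), these positions can be deleted from any condition that forces $\dot x\in\dot Y$. Therefore
\[Y=\{\dot x^G:(p,\dot x)\in W\text{ for some }p\in G\}.\]
The set $W$ is $\GG_\alpha$-invariant and belongs to $M_{\alpha,\eta'}$. By Claim 7 it belongs to $M_{\alpha,\theta^\dagger}$. Choose a $\PP_{\alpha,\theta^\dagger}$-name $\dot W$ for it that is forced to be a $\GG_\alpha$-invariant subset of $\PP_{[\alpha,\rho),\eta}\times D$. Then
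\[\{(\dot x,q\wedge p):q\in\PP_{\alpha,\theta^\dagger}\text{ forces that the pair }(p,\dot x)\text{ is in }\dot W\}\]
is supported by $\alpha$, belongs to $\HS_{\theta^\dagger}$ and names $Y$.

\emph{Dependent choice when $\rho=\mu$.} By 6(c), a sequence in $V[G\cap\PP_\eta]$ of fewer than $\mu$ members of $N_\eta$ is given by a sequence of names from $\HS_\eta$ that lies in $V$. These names have a common support, so the sequence is in $N_\eta$. Thus $DC_{<\mu}$ follows from choice in the models $V[G\cap\PP_\eta]$.

\emph{Dependent choice when $\rho>\mu$.} Let $p_0$ force that $\dot F$ maps each sequence from $\dot X$ of length $<\mu$ to a nonempty subset of $\dot X$. We may assume that $p_0\in\PP_{\beta_0,\eta}$ and that $\dot X,\dot F\in\HS_\eta$ are supported by $\beta_0$. We construct increasing ordinals $\beta_j<\rho$, conditions $p_j\in\PP_{\beta_j,\eta}$ with stem $s^{p_0}$ and $\subseteq$-increasing tables, and names $\dot x_j\in\HS_\eta$ supported by $\beta_{j+1}$, such that
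\[p_{j+1}\Vdash\dot x_j\in\dot F((\dot x_k:k<j)).\]
At limits we take suprema and unions. Then $p_\mu\geq p_0$ forces that $(\dot x_j:j<\mu)$, which is supported by $\beta_\mu$, is as required.

At step $j$, start with $t=t^{p_j}$ and go through the stems $s$ of $\PP_{\beta_j,\eta}$ that extend $s^{p_0}$. There are fewer than $\rho=\theta_0$ of them. For each $s$, choose $q_s\geq(s,t)$ in $\PP_\eta$ and $\dot w_s\in\dom(\dot X)$ such that $q_s\Vdash\dot w_s\in\dot F((\dot x_k:k<j))$, and enlarge $t$ to the table of $q_s\res(\beta_j,\eta)$. Take unions at limits. The final $t$ is the table of $p_{j+1}$. Choose $\beta_{j+1}>\beta_j$ that supports every $\dot w_s$ and has every $q_s$ in $\PP_{\beta_{j+1},\eta}$.

Let $p_{j+1}\leq r\in\PP_{\beta_{j+1},\eta}$ with $t^r\supseteq t$, and let $s$ be the stem of $r\res(\beta_j,\eta)$. The restrictions of $r$ and $q_s$ to $(\beta_j,\eta)$ are compatible: use the table of the first and the stem of the second. By 9(a), $r$ is compatible with $\pi q_s$ for some product $\pi$ of basic automorphisms on $[\beta_j,\beta_{j+1})$. Now $\pi q_s\Vdash\pi\dot w_s\in\dot F((\dot x_k:k<j))$, and $\pi\dot w_s$ is supported by $\beta_{j+1}$. We obtain $\dot x_j$ by mixing such names along a maximal antichain of $\PP_{\beta_{j+1},\eta}$ above $p_{j+1}$. It is supported by $\beta_{j+1}$, since $\GG_{\beta_{j+1}}$ fixes these names and the members of the antichain. $\square$

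\textbf{Claim 11:} a. Let $\theta\in\R\cup\{\mu\}$. In $N$, every ordinal in $[\theta,\theta^*)$ has cardinality $\theta$, and so does each set $\mathcal P(\theta)\cap M_{\beta,\eta}$.

b. The regular cardinals of $N$ above $\mu$ are exactly the members of $\R$. Every other cardinal of $N$ above $\mu$ is one of the $\delta_\zeta$.

c. In $N$, let $\kappa>\mu$ be a singular cardinal, $X\in[\kappa]^\kappa$ and $\gamma<\kappa$. Then $X$ has a subset in $V$ whose order type is a $V$-regular cardinal in $(\gamma,\kappa)$.

\textbf{Proof:} a. The first part is witnessed by the maps $c_i$ and $g_{i,\theta}$. By Claim 7, the subsets of $\theta$ in $M_{\beta,\eta}$ have nice $\PP_{\beta,\theta^\dagger}$-names. By 6(e) there are fewer than $\theta^*$ such names.

b. Suppose that $\gamma=\cf^N(\theta_\zeta)<\theta_\zeta$. There is $\theta\in\R\cup\{\mu\}$ with $\gamma<\theta^\dagger\leq\theta_\zeta$. This is clear unless $\zeta$ is a limit, and in that case $\gamma<\delta_\zeta$ because $\gamma$ is regular in $V$. By Claims 7 and 9(d), some $M_{\beta,\theta^\dagger}$ contains a cofinal map from $\gamma$ to $\theta_\zeta$. This is impossible, as $|\PP_{\beta,\theta^\dagger}|<\theta_\zeta$. On the other hand, by (a), a cardinal of $N$ above $\mu$ is some $\theta_\zeta$ or some $\delta_\zeta$, and if $\delta_\zeta\neq\theta_\zeta$ then $\delta_\zeta$ is singular in $V$.

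c. By (b) there is $\theta\in\R\cup\{\mu\}$ with $\gamma<\theta^*\leq\kappa$. Let $X\in M_{\beta,\eta}$, and choose a $V$-regular $\sigma<\theta^*$ above $\gamma$ and $|\PP_{\beta,\theta^\dagger}|$. By Claim 7, the set of the first $\sigma$ elements of $X$ has a $\PP_{\beta,\theta^\dagger}$-name. Some single condition in $G\cap\PP_{\beta,\theta^\dagger}$ forces $\sigma$ many ordinals into this name. The ordinals that it forces into the name form the required set. $\square$

We turn to almost disjoint families. Given $\alpha<\beta<\rho$, a \emph{duplication} of $y=[\alpha,\beta)$ is an involution $\pi\in\GG_\alpha$ of type (i) such that $\pi[y]\cap\beta=\emptyset$. Duplications exist by Definition 4(c).

\textbf{Observation 12:} Let $\dot\A\in\HS$ be supported by $\alpha$, and let $\dot a$ be a $\PP_{\beta,\eta}$-name of a set of ordinals. Suppose that $p\in\PP_{\beta,\eta}$ forces $\dot a\in\dot\A\setminus M_{\alpha,\eta}$, and let $\pi$ be a duplication of $y=[\alpha,\beta)$. Then every common extension of $p$ and $\pi p$ forces that $\dot a$ and $\pi\dot a$ are distinct members of $\dot\A$.

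\textbf{Proof:} Both are members, by the symmetry lemma. By 6(b), $G\cap\PP_{y,\eta}$ and $G\cap\PP_{\pi[y],\eta}$ are mutually generic over $M_{\alpha,\eta}$. So a set of ordinals that belongs to both of the corresponding extensions belongs to $M_{\alpha,\eta}$. $\square$

\textbf{Main Claim 13:} In $N$, let $\kappa$ be an ordinal with $\cf(\kappa)>\mu$, and let $\A\subseteq\mathcal P(\kappa)$. Assume one of the following:

(A) The members of $\A$ are unbounded in $\kappa$ and have pairwise bounded intersections.

(B) $\kappa$ is a singular cardinal and $\A$ is $\kappa$-almost disjoint.

Then $\A$ belongs to some $M_{\alpha,\eta}$. In particular, $\A$ is well-orderable in $N$.

\textbf{Proof:} For $\gamma<\kappa$, call $Z\subseteq\kappa$ \emph{$\gamma$-small} if $Z\subseteq\gamma$ in case (A), and if $\otp(Z)<\gamma$ in case (B). In both cases we have:

$(*)_1$ The intersection of two distinct members of $\A$ is $\gamma$-small for some $\gamma<\kappa$.

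$(*)_2$ For every $\gamma<\kappa$, every member of $\A$ has a subset in $V$ that is not $\gamma$-small.

For $(*)_2$, take a singleton in case (A), and use Claim 11(c) in case (B).

Let $\dot\A\in\HS_\eta$ be a name for $\A$ supported by $\alpha$. By Claims 7 and 9(d), we may take $\eta$ so large that $\mathcal P(\kappa)\cap N\subseteq\bigcup_{\beta<\rho}M_{\beta,\eta}$. By 9(d), it suffices to prove that $\A\subseteq M_{\alpha,\eta}$. Otherwise there are $\beta>\alpha$, a $\PP_{\beta,\eta}$-name $\dot a$ of a subset of $\kappa$, and a condition $p$ that forces $(*)_1$, $(*)_2$ and $\dot a\in\dot\A\setminus M_{\alpha,\eta}$. By 9(c) we may assume that $p\in\PP_{\beta,\eta}$. Let $\pi$ be a duplication of $y=[\alpha,\beta)$. If $t$ is a table with coordinates $<\beta$, then $t\cup\pi t$ is also a table, since $\pi$ fixes the coordinates below $\alpha$.

List the stems of $\PP_{\beta,\eta}$ that extend $s^p$ as $(s_j:j<\chi)$, where $\chi<\theta_0$. We construct a $\subseteq$-increasing sequence $(t_j:j\leq\chi)$ of tables of $\PP_{\beta,\eta}$. We start with $t_0=t^p$ and take unions at limits, using 6(d).

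Given $t_j$, let $r_j$ be the stem with
\begin{align*}
r_j(i)&=s_j(i)&&\text{for }i<\alpha,\\
r_j(i)&=s_j(i)^\frown\langle0\rangle,\quad r_j(\pi i)=s_j(i)^\frown\langle1\rangle&&\text{for }i\in y,
\end{align*}
which is empty elsewhere. The condition $(r_j,t_j\cup\pi t_j)$ extends $p$ and $\pi p$. By Observation 12 and $(*)_1$, it has an extension $q_j=(r'_j,u_j)\in\PP_{\beta\cup\pi[y],\eta}$ such that, for some $\gamma_j<\kappa$,
\[q_j\Vdash\dot a\cap\pi\dot a\text{ is $\gamma_j$-small}.\]
We may assume that $t_j\cup\pi t_j\subseteq u_j$ and that $\dom(u_j)$ is closed under $\pi$.

We now merge the two halves of $u_j$. The domain of $t_{j+1}$ consists of the $z\in\dom(u_j)$ whose coordinate $i$ is below $\beta$. If $i<\alpha$, let $t_{j+1}(z)=u_j(z)$. If $i\in y$, let
\[t_{j+1}(z)(x)=\begin{cases}u_j(z)(x)&\text{if }x\in[s_j(i)^\frown\langle0\rangle],\\ u_j(\pi z)(x)&\text{otherwise.}\end{cases}\]
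This is a term for $z$, because $\lev(\pi i)=\lev(i)$. For $z\in\dom(t_j)$ we have $u_j(z)=u_j(\pi z)=t_j(z)$, so $t_j\subseteq t_{j+1}$. Moreover, for $i\in y$ the term $t_{j+1}(z)$ agrees with $u_j(z)$ on $[r'_j(i)]$, and with $u_j(\pi z)$ on $[r'_j(\pi i)]$. Hence:

$(*)_3$ If $t\supseteq t_{j+1}$ is a table of $\PP_{\beta,\eta}$, then $q_j\leq(r'_j,t\cup\pi t)$.

This completes the construction. By Claim 11(b), $\chi<\theta_0\leq\cf^N(\kappa)$, so $\gamma=\sup_{j<\chi}\gamma_j<\kappa$. By $(*)_2$ there are $(s,t)\geq(s^p,t_\chi)$ in $\PP_{\beta,\eta}$, with $t\supseteq t_\chi$, and a set $Z\in V$ that is not $\gamma$-small, such that $(s,t)\Vdash Z\subseteq\dot a$. Then $\pi(s,t)\Vdash Z\subseteq\pi\dot a$.

The stem $s$ is $s_j$ for some $j<\chi$. The condition $(r'_j,t\cup\pi t)$ extends both $(s,t)$ and $\pi(s,t)$, so it forces $Z\subseteq\dot a\cap\pi\dot a$. By $(*)_3$ it also forces that $\dot a\cap\pi\dot a$ is $\gamma$-small. This contradicts the choice of $Z$. $\square$

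We shall use the following standard diagonalization, which works in $ZF$. Let $\theta=\cf(\kappa)$, let $(\kappa_j:j<\theta)$ be increasing and cofinal in $\kappa$, and let $(a_j:j<\theta)$ list a $\kappa$-almost disjoint family without repetition. Each set $a_j\setminus\bigcup_{k<j}a_k$ has size $\kappa$. Let $X_j$ consist of its first $\kappa_j$ elements. Then $\bigcup_{j<\theta}X_j$ has size $\kappa$, and its intersection with $a_j$ is contained in $\bigcup_{k\leq j}X_k$, which has size $<\kappa$. So no family of size $\cf(\kappa)$ is $\kappa$-mad.

\textbf{Claim 14:} In $N$, if $\kappa>\mu$ is regular, then every $\kappa$-almost disjoint family has size at most $\kappa$. Hence there is no $\kappa$-mad family.

\textbf{Proof:} By 11(b), $\kappa\in\R$. By case (A) of Main Claim 13, the family is contained in some $\mathcal P(\kappa)\cap M_{\alpha,\eta}$, and this set has size $\kappa$ by 11(a). $\square$

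At $\mu$ itself we use the ultrafilter and amalgamation argument of [HwSh:1090] and [HwSh:1168] (compare also [To]).

\textbf{Claim 15:} If $\mu=\omega$, or $\mu$ is a Laver-indestructible supercompact cardinal in $V$, then there is no $\mu$-mad family in $N$.

\textbf{Proof:} Let $\A\in N$ be $\mu$-almost disjoint and not trivial. Let $\dot\A\in\HS_\eta$ be a name for it supported by $\alpha$, with $\eta\geq\theta_0$, and let $M=M_{\alpha,\eta}$. By 9(d), $\A\cap M\in M$. The union of fewer than $\mu$ members of $\A$ has bounded intersection with some other member, so its complement is unbounded. If $\mu>\omega$, then $\mu$ is supercompact in $M$ by 6(c). So in either case $M$ has a uniform $\mu$-complete ultrafilter $D$ on $\mu$ that is disjoint from $\A\cap M$.

We show that every $a\in\A$ is contained in some $T\in(\mathcal P(\mu)\cap M)\setminus D$. This is clear if $a\in M$. Otherwise let $a=\dot a^G$ for a $\PP_{\beta,\eta}$-name $\dot a$. Let $p\in G\cap\PP_{\beta,\eta}$ force that $\dot\A$ is $\mu$-almost disjoint and that $\dot a\in\dot\A\setminus M$. Work in $M$, and regard $\dot a$ as a name for the forcing $\QQ=\PP_{[\alpha,\beta),\eta}$. For $q\in\QQ$, let $T_q=\{\xi<\mu:q\nVdash_{\QQ}\xi\notin\dot a\}$.

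Let $q\geq p\res([\alpha,\beta),\eta)$. By Observation 12, $(q,q)$ forces in $\QQ\times\QQ$ that the two interpretations of $\dot a$ have bounded intersection. Let $(q_0,q_1)\geq(q,q)$ force that $\gamma<\mu$ is a bound. Then $T_{q_0}\cap T_{q_1}\subseteq\gamma$, so one of these two sets is not in $D$. By genericity, there is $q\in G\cap\QQ$ with $T_q\notin D$, and $a\subseteq T_q$.

By 11(a), $N$ contains an enumeration $(D_j:j<\mu)$ of $D$. By Claim 10, its proper initial segments belong to $M$. Let $\xi_j$ be the least member of $\bigcap_{k\leq j}D_k$ above $j$. Then $\{\xi_j:j<\mu\}$ has size $\mu$ and has bounded intersection with every member of $\A$. $\square$

\textbf{Claim 16:} In the measurable case, $N$ has no $\kappa$-mad family for any singular cardinal $\kappa$ with $\cf^N(\kappa)>\mu$.

\textbf{Proof:} Let $\theta=\cf^N(\kappa)\in\R$, and suppose that $\A$ is $\kappa$-mad in $N$. By Main Claim 13, some $M=M_{\alpha,\eta}$ contains $\A$ and an increasing sequence $(\kappa_j:j<\theta)$ cofinal in $\kappa$. In $N$ we have $|\A|>\theta$, so $|\A|^M\geq\theta^*$ by 11(a). Choose $k<\rho$ such that $\lambda=\lambda_k(\theta)>|\PP_{\alpha,\theta^\dagger}|$. Fix a sequence $(a_\xi:\xi<\lambda)\in M$ of distinct members of $\A$. In $V$, fix a nonprincipal $\lambda$-complete ultrafilter $U$ on $\lambda$.

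As in [LS], every $f:\lambda\to\theta$ in $M$ is constant on a member of $U$. Indeed, $f$ has a $\PP_{\alpha,\theta^\dagger}$-name $\dot f$ by Claim 7. By the completeness of $U$, every condition has an extension that forces the same value for $\dot f(\xi)$ for $U$-almost all $\xi$.

Next we diagonalize $U$ in $\theta$ steps. Let $h\in V$ map $\lambda_{k+1}(\theta)$ onto $U$. Choose $i$ with $\lev(i)=k+1$, and let $Z_j=h(g_{i,\theta}(j))$ for $j<\theta$. This is an enumeration of $U$ in $N$. For each $j<\theta$, some condition in $G$ has all the positions $(i,\theta,j')$ with $j'\leq j$ in the domain of its table. The terms at these positions each take at most $\nu_i<\theta$ values. So $\{Z_{j'}:j'\leq j\}$ is contained in a subfamily of $U$ that belongs to $V$ and has size $<\lambda$ there. We can therefore define
\[\xi_j=\min\bigcap_{j'\leq j}Z_{j'}.\]
Every member of $U$ contains $\xi_j$ for all large enough $j<\theta$. Let $X_j$ consist of the first $\kappa_j$ elements of $a_{\xi_j}$, and let $X=\bigcup_{j<\theta}X_j$. Then $X\in N$ and $X$ has size $\kappa$.

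Fix $a\in\A$. For $\xi<\lambda$ with $a_\xi\neq a$, let $f(\xi)$ be the least $j$ such that $\otp(a\cap a_\xi)\leq\kappa_j$. This defines $f$ at all but at most one point, and $f\in M$. Hence there is $j_*<\theta$ such that $\otp(a\cap a_{\xi_j})\leq\kappa_{j_*}$ for all $j\geq j_*$. It follows that $\otp(a\cap X_j)\leq\kappa_{j_*}$ for \emph{all} $j<\theta$. So $a\cap X$ injects into $\theta\times\kappa_{j_*}$, and has size $<\kappa$. As $a$ was arbitrary, $\A$ is not maximal. $\square$

The remaining cardinals do carry mad families. The construction uses the classical technique of disjoint refinement ([BS]).

\textbf{Claim 17:} Let $\mu=\omega$. In $N$, there is a $\kappa$-mad family for every cardinal $\kappa$ with $\cf(\kappa)=\omega<\kappa$.

\textbf{Proof:} Call $h\in V$ a \emph{code} if, for some $\nu<\kappa$, it assigns pairwise disjoint subsets of $\kappa$ of order type $<\kappa$ to the nonempty members of ${}^{<\omega}\nu$. For $x\in{}^\omega\nu\cap N$, let $a_{h,x}=\bigcup_{n\geq1}h(x\res n)$. Let $\mathcal B_h$ consist of those $a_{h,x}$ that have size $\kappa$. If $x\neq x'$, then $a_{h,x}\cap a_{h,x'}$ is a finite union of values of $h$. So $\mathcal B_h$ is $\kappa$-almost disjoint.

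We claim that every $X\in[\kappa]^\kappa$ contains a member of some $\mathcal B_h$. Choose $M_{\beta,\eta}$, with $\beta>0$, that contains $X$ and a cofinal $\omega$-sequence in $\kappa$. Let $\nu=|\PP_{\beta,\theta_0}|^V<\mu^*\leq\kappa$. By 11(c), we can choose in $M_{\beta,\eta}$ subsets $X_n\in V$ of $X$ whose order types are $V$-regular cardinals in $(\nu,\kappa)$ with supremum $\kappa$. By Claim 7, $(X_n:n<\omega)\in M_{\beta,\theta_0}$. So $V$ contains a sequence $(Y_k:k<\nu)$ of subsets of $\kappa$, with $V$-regular order types in $(\nu,\kappa)$, in which every $X_n$ occurs.

For a finite sequence $w$ from $\nu$ with last entry $k$, write $Y_w=Y_k$. In $V$, go through the pairs $(\xi,w)$ with $\xi<\otp(Y_w)$ in order of increasing $\xi$, and for each of them put a previously unused point of $Y_w$ into $h(w)$. This is possible because at most $|\xi|+\nu<|Y_w|$ points have been used. The result is a code $h$ with $h(w)\subseteq Y_w$ and $\otp(h(w))=\otp(Y_w)$. If $Y_{x(n)}=X_n$ for all $n$, then $a_{h,x}\subseteq X$ and $a_{h,x}\in\mathcal B_h$. This proves the claim.

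Now list the codes as $(h_\xi:\xi<\chi)$ in $V$. In $N$, start with a partition of $\kappa$ into $\omega$ sets of size $\kappa$. At stage $\xi$, add all members of $\mathcal B_{h_\xi}$ that are almost disjoint from every set added earlier. The resulting family is $\kappa$-almost disjoint and not trivial. Every member of every $\mathcal B_h$ meets one of its members in a set of size $\kappa$, and hence so does every $X\in[\kappa]^\kappa$. $\square$

\textbf{Proof of Theorems 2 and 3:} Theorem 3 follows from Claims 10, 14 and 15, with $\rho=\mu$ in (a) and with $\rho$ inaccessible in (b).

For Theorem 2, recall that $GCH$ can be added to each of the three hypotheses without affecting its consistency. Let $\mu=\omega$. Clause (a) follows from Claims 10, 14 and 15 with $\rho=\omega$.

For (b), let $\rho$ be inaccessible. Then $N\models ZF+DC$, and no regular cardinal of $N$ carries a mad family. Suppose that, in $N$, $\A$ is mad modulo bounded sets on a limit ordinal $\delta$ of cofinality $\theta$. There is a sequence $(a_j:j<\theta)$ of distinct members of $\A$, by $DC$ if $\theta=\omega$ and by Main Claim 13 otherwise. By a recursion of length $\theta$, choose a cofinal $Y\subseteq\delta$ of order type $\theta$ that meets every $a_j$ in an unbounded set. The unbounded sets of the form $a\cap Y$, for $a\in\A$, form a $\theta$-mad family on $Y\cong\theta$, a contradiction.

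For (c), let $\rho$ be inaccessible, use the measurable case of Definition 4, and apply Claims 16 and 17 as well. $\square$

We have no lower bounds for the hypotheses of Theorem 2(b) and (c). Also, Claim 17 concerns our models only.

\textbf{Questions:} a. Is the inaccessible needed in Theorem 2(b)? Are large cardinals needed to remove the mad families on a singular cardinal of uncountable cofinality?

b. Does $ZF+DC$ prove that there is a $\kappa$-mad family for some $\kappa$ of countable cofinality?

\textbf{\large References}

[BS] Bohuslav Balcar and Petr Simon, Disjoint refinement, in: Handbook of Boolean Algebras, vol.~2, North-Holland, 1989

[CJT] William Chan, Stephen Jackson and Nam Trang, Almost disjoint families under determinacy, Advances in Mathematics 437 (2024), 109410

[EH] Paul Erd\H{o}s and Stephen Hechler, On maximal almost-disjoint families over singular cardinals, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, 1975

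[Gi] Moti Gitik, All uncountable cardinals can be singular, Israel J. Math. 35 (1980), 61--88

[Ha] Joel David Hamkins, Extensions with the approximation and cover properties have no new large cardinals, Fund. Math. 180 (2003), 257--277

[HwSh:1089] Haim Horowitz and Saharon Shelah, A Borel maximal eventually different family, arXiv:1605.07123

[HwSh:1090] Haim Horowitz and Saharon Shelah, Can you take Toernquist's inaccessible away?, arXiv:1605.02419

[HwSh:1145] Haim Horowitz and Saharon Shelah, $\kappa$-Madness and definability, arXiv:1805.07048

[HwSh:1168] Haim Horowitz and Saharon Shelah, On the non-existence of $\kappa$-mad families, arXiv:1906.09538

[Je] Thomas Jech, Set Theory, third edition, Springer, 2003

[KKS] Menachem Kojman, Wies{\l}aw Kubi\'s and Saharon Shelah, On two problems of Erd\H{o}s and Hechler: new methods in singular madness, arXiv:math/0406441

[LM] Philipp L\"ucke and Sandra M\"uller, $\Sigma_1$-definability at higher cardinals: thin sets, almost disjoint families and long well-orders, arXiv:2110.01468

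[LS] Azriel L\'evy and Robert Solovay, Measurable cardinals and the continuum hypothesis, Israel J. Math. 5 (1967), 234--248

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111

[Mi] William Mitchell, Aronszajn trees and the independence of the transfer property, Ann. Math. Logic 5 (1972), 21--46

[PT] Alejandro Poveda and Sebastiano Thei, Combinatorics in higher Solovay models, arXiv:2509.18991

[Sc] Farmer Schlutzenberg, Low level definability above large cardinals, arXiv:2401.01979

[To] Asger T\"ornquist, Definability and almost disjoint families, Advances in Mathematics 330 (2018), 61--73

\end{document}
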